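\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\nr}[1]{\lVert #1\rVert}

\title{Prime Factorization and Statistics of the First Galois Cohomology Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

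\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Alberts and O'Dorney on the number of coclasses $f\in H^1(K,T)$ of bounded invariant that satisfy a family of local conditions. The proof uses no duality theorem and no Fourier analysis. Each coclass is factored in the way that a quadratic discriminant factors into prime discriminants, and Tur\'an's second moment argument handles the finitely many irregular places. The leading constant appears as a sum of nonnegative terms, so there is no cancellation to rule out. The argument also weakens the Frobenian hypothesis.
\end{abstract}

\section{Introduction}

Fix a number field $K$ and a finite Galois module $T$ over $K$. Counting the coclasses in $H^1(K,T)$ by a discriminant-like invariant is a twisted form of the problem of counting abelian extensions. Write $f_p$ for the restriction of a coclass $f$ to $K_p$, and $\Nm$ for the absolute norm. Given a family $\LL=(L_p)$ of subsets $L_p\subseteq H^1(K_p,T)$ and an ideal-valued ordering $\inv$, put
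\begin{align*}
H^1_{\LL}(K,T)&=\{f\in H^1(K,T): f_p\in L_p\text{ for all }p\},\\
H^1_{\LL}(K,T;X)&=\{f\in H^1_{\LL}(K,T):\Nm(\inv(f))<X\}.
\end{align*}

We recall the terminology of \cite{Alb} as far as we need it. An \textbf{admissible} ordering has the form $\inv(f)=\prod_{p\nmid\infty}p^{\nu_p(f_p)}$ for functions $\nu_p:H^1(K_p,T)\to\Z$. For almost all $p$, the function $\nu_p$ is constant on cosets of the unramified subgroup $H^1_{ur}(K_p,T)$, zero on that subgroup, and positive elsewhere. Local data are \textbf{Frobenian} if, for almost all $p$, they depend only on the Frobenius class of $p$ in a fixed finite Galois extension $F/K$.

For trivial Galois action, the count by discriminant is due to Wright \cite{Wri}, and local conditions were studied by Wood \cite{Woo} and by Frei, Loughran and Newton \cite{FLN}. Alberts \cite{Alb} treated arbitrary actions when the $L_p$ are subgroups, under an extra hypothesis on the ordering. Both restrictions were removed in the following result.

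\begin{theorem*}[Alberts--O'Dorney {\cite[Theorem 1.1]{AO}}]
Let $\inv$ be admissible, and assume that
\begin{enumerate}[(a)]
\item the local conditions and the ordering are Frobenian;
\item almost every $L_p$ contains $0$ and is stable under translation by $H^1_{ur}(K_p,T)$;
\item $\LL$ is \textbf{viable}, meaning that $H^1_{\LL}(K,T)$ is nonempty.
\end{enumerate}
Then $|H^1_{\LL}(K,T;X)|\sim cX^{1/a}(\log X)^{b-1}$, with explicit positive constants $a$, $b$ and $c$.
\end{theorem*}

Their proof applies Poisson summation on adelic cohomology, using local Tate duality and the Poitou--Tate sequence, to write the generating series as a finite sum of twisted Euler products. Each product must be continued analytically, and a further argument in three steps shows that the leading singularities do not cancel. Darda and Yasuda \cite{DY} prove a closely related theorem by the same decomposition, comparing the twisted products with Artin $L$-functions. Alberts \cite{Alb2} uses the decomposition to obtain power savings.

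In these proofs, duality describes how the behavior of a coclass at the irregular places depends on its ramification elsewhere. Our observation is that no description is needed: it is enough that the dependence is \emph{additive}. This also allows a weaker hypothesis. When (b) holds, define for almost all $p$ the polynomial
\[
Q_p(t)=\sum_{r\in L_p/H^1_{ur}(K_p,T)}t^{\nu_p(r)}=\frac{1}{|H^0(K_p,T)|}\sum_{f\in L_p}t^{\nu_p(f)}.
\]
It gives the Euler factor of the Malle--Bhargava local series, denoted $\hat w(0)$ in \cite{AO}. Hypothesis (a) implies that $p\mapsto Q_p$ is Frobenian, say $Q_p=Q_{\Fr_p}$ for a class function $\sigma\mapsto Q_\sigma$ on $\Gal(F/K)$. We use nothing else from (a).

\begin{theorem}\label{thm:main}
Let $\inv$ be admissible. Assume (b) and (c), and assume that $p\mapsto Q_p$ is Frobenian. If every $Q_\sigma$ equals $1$, then $H^1_{\LL}(K,T)$ is finite. Otherwise, let $a=a_{\inv}(\LL)$ be the least positive exponent occurring in any $Q_\sigma$, and let $b=b_{\inv}(\LL)$ be the average over $\sigma\in\Gal(F/K)$ of the coefficient of $t^a$ in $Q_\sigma$. Then
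\[
|H^1_{\LL}(K,T;X)|\sim c_{\inv}(K,\LL)\,X^{1/a}(\log X)^{b-1},
\]
where $c_{\inv}(K,\LL)$ is the positive number given by \eqref{eq:constant}.
\end{theorem}

\textbf{Remark:} These are the exponents used in \cite{Alb,AO}, where the finite case is written $a=\infty$. The statement in \cite{AO} calls $b$ an integer, but in general it is only rational. For example, quadratic fields ramified only at primes $p\equiv1\pmod 4$ have $b=1/2$.

The arithmetic in our proof is Kummer theory, the finiteness of class numbers and Hermite's theorem (Section \ref{sec:factor}). From analysis we quote the Chebotarev density theorem and the classical asymptotic for one Euler product with nonnegative coefficients (Section \ref{sec:words}). The proof in \cite{AO} needs both of these as well. The rest is elementary and is proved in Section \ref{sec:labels}. Unlike harmonic analysis, the method gives neither an error term nor a dual criterion for viability.

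Both halves of the argument have precedents. Coclasses ramified at a single prime appear as Smith's ramification sections \cite[Section 3]{Smi} and, for trivial action over $\Q$, in the parametrization used by Koymans and Rome \cite{KR}. Proposition \ref{prop:labels} is a mean value theorem of the type proved by Wirsing \cite{Wir}. Its proof uses Tur\'an's variance bound \cite{Tur}, follows Hildebrand \cite{Hil} in first showing that the mean varies slowly, and borrows from Bergelson and Richter \cite{BR} the comparison of two sets of multipliers of matching sizes.

\section{Prime factorization of coclasses}\label{sec:factor}

Fix embeddings $\overline K\hookrightarrow\overline{K_p}$, let $I_p\subseteq G_{K_p}$ be the inertia group, and put $n=|T|$. Enlarge $F$ so that it contains $\mu_n$ and $G_F$ acts trivially on $T$. This does not change $a$ or $b$.

\begin{definition}
A finite set $S$ of places of $K$ is \textbf{large} if it contains the places dividing $n\infty$ and those ramified in $F$, and if the ring of $S$-integers $\mathcal{O}_{E,S}$ is a principal ideal domain for every field $E$ with $K\subseteq E\subseteq F$.
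\end{definition}

There are finitely many such fields $E$, each with finite class group, so every finite set of places is contained in a large one.

\begin{proposition}\label{prop:factor}
Let $S$ be large.
\begin{enumerate}[(i)]
\item The group $U\subseteq H^1(K,T)$ of coclasses unramified outside $S$ is finite.
\item For every $p\notin S$ and every coset $r\in H^1(K_p,T)/H^1_{ur}(K_p,T)$, there is a coclass $e_r\in H^1(K,T)$, unramified outside $S\cup\{p\}$, whose restriction to $K_p$ lies in $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Restriction to $G_F$ has finite kernel $H^1(\Gal(F/K),T)$. It sends $U$ to homomorphisms $G_F\to T$ unramified outside $S$, and by Hermite's theorem there are finitely many of these.

(ii) The group $I_p$ acts trivially on $T$, so the elements of $r$ restrict to a single $G_{K_p}$-equivariant homomorphism $I_p\to T$, which in turn determines $r$. As $p\nmid n$, this homomorphism factors through the tame character
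\[
\theta:I_p\twoheadrightarrow\mu_n,\qquad\theta(\tau)=\tau(\varpi^{1/n})/\varpi^{1/n},
\]
which is equivariant and does not depend on the uniformizer $\varpi$ of $K_p$. It therefore equals $\psi\circ\theta$ for a $G_{K_p}$-homomorphism $\psi:\mu_n\to T$.

Let $E=F\cap K_p$ be the decomposition field, and let $\mathfrak p$ be the prime of $E$ given by the inclusion $E\subseteq K_p$, so that $E_{\mathfrak p}=K_p$. The groups $G_E$ and $G_{K_p}$ have the same image in $\Gal(F/K)$, so $\psi$ is a $G_E$-homomorphism. Choose $\varpi\in E^\times$ to be a generator of $\mathfrak p\mathcal{O}_{E,S}$, and let $z\in H^1(E,T)$ be the image under $\psi$ of its Kummer class in $H^1(E,\mu_n)$. Then $z_{\mathfrak p}\in r$, and $z$ is unramified at every other prime of $E$ not above $S$.

Put $e_r=\cores_{E/K}(z)$. For each prime $\ell\notin S$ of $K$, the double coset formula \cite[Chapter I, \S5]{NSW} gives
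\[
(e_r)_\ell=\sum_{\mathfrak l\mid\ell}\cores_{E_{\mathfrak l}/K_\ell}(z_{\mathfrak l}).
\]
Corestriction along an unramified extension preserves unramified classes, so every term with $\mathfrak l\ne\mathfrak p$ is unramified. The term with $\mathfrak l=\mathfrak p$ is $z_{\mathfrak p}$ itself.
\end{proof}

\section{Letters and words}\label{sec:words}

Assume from now on the hypotheses of Theorem \ref{thm:main}. Fix a large set $S$ containing all the places exempted in those hypotheses and in the definition of admissibility. If every $Q_\sigma$ equals $1$, then $H^1_{\LL}(K,T)\subseteq U$ is finite, so we exclude this case.

\begin{definition}
For $p\notin S$, let $A_p$ be the set of nonidentity cosets of $H^1_{ur}(K_p,T)$ contained in $L_p$. The elements of the disjoint union of the $A_p$ are \textbf{letters}. A \textbf{word} is a finite set of letters, possibly empty, with at most one from each $A_p$. The \textbf{norms} of a letter $r\in A_p$ and of a word $w$ are
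\[
\nr{r}=\Nm(p)^{\nu_p(r)/a},\qquad\nr{w}=\prod_{r\in w}\nr{r}.
\]
We write $W(x)$ for the number of words with $\nr{w}<x$.
\end{definition}

A word records an allowed pattern of ramification outside $S$. Counting words involves no global cohomology, and is a case of the following classical result.

\begin{theorem}\label{thm:classical}
For $p\notin S$, let $Q_p\in1+t\Z_{\ge0}[t]$ depend only on the Frobenius class of $p$ in $F/K$. Suppose these polynomials are not all $1$, and define $a$ and $b$ as in Theorem \ref{thm:main}. If $\prod_{p\notin S}Q_p(\Nm(p)^{-s})=\sum_m\alpha_mm^{-s}$, then
\[
\sum_{m<x^a}\alpha_m\sim\kappa x(\log x)^{b-1},\qquad
\kappa=\frac1{\Gamma(b)}\lim_{s\to1^+}(s-1)^b\prod_{p\notin S}Q_p(\Nm(p)^{-s/a})\in(0,\infty).
\]
\end{theorem}

This is Delange's Tauberian theorem \cite{Del} applied to a Frobenian Euler product; see \cite[Section 2]{Alb}. In our notation it says that
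\begin{equation}\label{eq:words}
W(x)\sim\kappa x(\log x)^{b-1}.
\end{equation}
The Chebotarev density theorem counts the letters with $\nu_p(r)=a$, and only $O(x^{a/(a+1)})$ other letters have norm less than $x$. Hence
\begin{equation}\label{eq:letters}
|\{r:\nr r<x\}|\sim bx/\log x.
\end{equation}

Let $\PP_x$ denote the uniform probability on words of norm less than $x$. Put
\[
\rho_p=\sum_{r\in A_p}\frac1{\nr r},\qquad q_r=\frac1{\nr r(1+\rho_p)}\quad(r\in A_p).
\]
Since $\rho_p\ll1/\Nm(p)$, we have $\sum_p\rho_p^2<\infty$. Let $\xi$ be the random set of letters obtained by choosing at most one letter from each $A_p$, independently for different $p$, with $r$ chosen with probability $q_r$.

\begin{lemma}\label{lem:indep}
For every finite set $R$ of letters, the distribution of $w\cap R$ under $\PP_x$ tends to that of $\xi\cap R$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $R=\bigcup_{p\in S'}A_p$ for a finite set $S'$ of primes outside $S$. For a word $m\subseteq R$, the words of norm less than $x$ with $w\cap R=m$ correspond to the words of norm less than $x/\nr m$ that avoid $R$. Theorem \ref{thm:classical}, applied with $S\cup S'$ in place of $S$, gives
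\[
\PP_x(w\cap R=m)\longrightarrow\frac1{\nr m}\prod_{p\in S'}\frac1{1+\rho_p}=\PP(\xi\cap R=m).\qedhere
\]
\end{proof}

\section{Labelled words}\label{sec:labels}

Let $C$ be a finite abelian group. Give each letter $r$ an arbitrary \textbf{label} $\phi(r)\in C$, and put
\[
\phi(w)=\sum_{r\in w}\phi(r),\qquad P_g(x)=\PP_x(\phi(w)=g)\quad(g\in C).
\]
Call $d\in C$ \textbf{frequent} if $\sum_{\phi(r)=d}1/\nr r$ diverges. Let $C_0$ be the subgroup generated by the frequent labels, and let $B$ be the set of \textbf{rare} letters, those with $\phi(r)\notin C_0$.

As $C$ is finite, $\sum_{r\in B}1/\nr r$ converges. So $\xi\cap B$ is almost surely finite, and for every word $m\subseteq B$,
\begin{equation}\label{eq:atom}
\PP(\xi\cap B=m)=\prod_{r\in m}q_r\prod_{p:\,m\cap A_p=\emptyset}\Bigl(1-\sum_{r\in A_p\cap B}q_r\Bigr)>0.
\end{equation}

\begin{proposition}\label{prop:labels}
For every $g\in C$,
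\[
\lim_{x\to\infty}P_g(x)=\delta(g),\qquad\text{where}\quad
\delta(g)=\frac1{|C_0|}\,\PP\bigl(\phi(\xi\cap B)\in g+C_0\bigr).
\]
Moreover, $\delta(g)>0$ if some word has label $g$.
\end{proposition}

The main theorem follows directly from this.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C=\prod_{p\in S}H^1(K_p,T)$, a finite group, and let $\res_S:H^1(K,T)\to C$ be the restriction map. Put $L_S=\prod_{p\in S}L_p$, and for $v\in C$ put $h(v)=\prod_{p\in S,\,p\nmid\infty}\Nm(p)^{\nu_p(v_p)}$. For each letter $r$, choose $e_r$ as in Proposition \ref{prop:factor} and set $\phi(r)=\res_S(e_r)$.

Suppose that $f_p\in L_p$ for all $p\notin S$. The cosets of $f$ at its ramified primes outside $S$ form a word $w$, and
\[
f=u+\sum_{r\in w}e_r
\]
for a unique $u\in U$. Conversely, by hypothesis (b), every pair $(u,w)$ arises from exactly one such $f$. Under this bijection,
\[
\res_S(f)=\res_S(u)+\phi(w),\qquad\Nm(\inv(f))=h(\res_S(f))\,\nr w^a.
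\]
Sorting the coclasses by $u$ and by $v=\res_S(f)$, we obtain
\[
|H^1_{\LL}(K,T;X)|=\sum_{u\in U}\sum_{v\in L_S}W(x_v)\,P_{v-\res_S(u)}(x_v),\qquad x_v=\bigl(X/h(v)\bigr)^{1/a}.
\]
This is a finite sum, so \eqref{eq:words} and Proposition \ref{prop:labels} give the asymptotic formula with
\begin{equation}\label{eq:constant}
c_{\inv}(K,\LL)=\frac{\kappa}{a^{b-1}}\sum_{u\in U}\sum_{v\in L_S}\frac{\delta(v-\res_S(u))}{h(v)^{1/a}}.
\end{equation}
Every term is nonnegative. By viability there is some $f\in H^1_{\LL}(K,T)$. For the corresponding $u$, $v$ and $w$ we have $v-\res_S(u)=\phi(w)$, so that term is positive.
\end{proof}

It remains to prove Proposition \ref{prop:labels}, which takes three steps:
\begin{enumerate}
\item Deleting a letter of frequent label $d$ expresses $P_{g+d}(x)$ as an average of values $P_g(x/\nr r)$.
\item Comparing two such averages shows that rescaling $x$ has no effect in the limit. Labels are therefore equidistributed within each coset of $C_0$.
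\item The coset of $\phi(w)$ is usually determined by letters of bounded norm, where Lemma \ref{lem:indep} applies.
\end{enumerate}
Implied constants below depend only on $K$, $S$ and the polynomials $Q_p$.

\subsection{Deleting a letter}

\begin{lemma}\label{lem:turan}
Let $R$ be a finite set of letters, all with label $d$, and suppose that $\Lambda=\sum_{r\in R}1/\nr r\ge1$. For $g\in C$ and all $x$ sufficiently large in terms of $R$,
\[
P_{g+d}(x)=\sum_{r\in R}\frac{P_g(x/\nr r)}{\Lambda\nr r}+O(\Lambda^{-1/2}).
\]
\end{lemma}

\begin{proof}
The variable $|\xi\cap R|$ is a sum of independent $\{0,1\}$-valued variables, one for each prime, so its variance is at most its mean. That mean is $\sum_{r\in R}q_r=\Lambda+O(1)$, because $\sum_p\rho_p^2$ converges. By Lemma \ref{lem:indep}, the $\PP_x$-average of $(|w\cap R|-\Lambda)^2$ is therefore $O(\Lambda)$ for large $x$. The Cauchy--Schwarz inequality gives
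\[
\Lambda P_{g+d}(x)=\sum_{r\in R}\PP_x\bigl(r\in w,\ \phi(w)=g+d\bigr)+O(\Lambda^{1/2}).
\]
Deleting $r\in A_p$ from $w$ shows that the term indexed by $r$ equals
\[
\frac{W(x/\nr r)}{W(x)}\,\PP_{x/\nr r}\bigl(\phi(w)=g,\ w\cap A_p=\emptyset\bigr).
\]
By \eqref{eq:words} and Lemma \ref{lem:indep}, this is $\bigl(P_g(x/\nr r)+O(\rho_p)\bigr)/\nr r$ for large $x$. These errors add up to $O(\sum_p\rho_p^2)=O(1)$. Now divide by $\Lambda$.
\end{proof}

\subsection{Changing the scale}

\begin{lemma}\label{lem:scale}
For fixed $\lambda\ge1$ and $g\in C$, we have $P_g(\lambda x)=P_g(x)+o(1)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
For $t\ge1$ we have the trivial bound $|P_g(tx)-P_g(x)|\le1-W(x)/W(tx)$, whose right side tends to $1-1/t\le\log t$. By symmetry, for every fixed $t>0$,
\begin{equation}\label{eq:lip}
\limsup_{x\to\infty}|P_g(tx)-P_g(x)|\le|\log t|.
\end{equation}

List the letters as $r_1,r_2,\dots$ in order of nondecreasing norm, and put $r'_j=r_{\lfloor\lambda j\rfloor}$. The $r'_j$ are distinct, since $\lambda\ge1$. By \eqref{eq:letters} we have $\nr{r_j}\sim b^{-1}j\log j$, so $\nr{r'_j}/\nr{r_j}\to\lambda$ and $\sum_j1/\nr{r_j}$ diverges. As $C$ is finite, there are $d,d'\in C$ such that this series still diverges when restricted to the indices with $\phi(r_j)=d$ and $\phi(r'_j)=d'$.

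Given $0<\varepsilon<1$, we can thus choose a finite set $J$ of these indices with
\[
\left|\log\frac{\nr{r'_j}}{\lambda\nr{r_j}}\right|<\varepsilon\quad(j\in J),\qquad
\Lambda=\sum_{j\in J}\frac1{\nr{r_j}}>\varepsilon^{-2},\qquad
\Lambda'=\sum_{j\in J}\frac1{\nr{r'_j}}>\varepsilon^{-2}.
\]
For large $x$, Lemma \ref{lem:turan} gives
\[
P_{g+d}(x)=\sum_{j\in J}\frac{P_g(x/\nr{r_j})}{\Lambda\nr{r_j}}+O(\varepsilon),\qquad
P_{g+d'}(\lambda x)=\sum_{j\in J}\frac{P_g(\lambda x/\nr{r'_j})}{\Lambda'\nr{r'_j}}+O(\varepsilon).
\]
Both sums are weighted averages of numbers in $[0,1]$. Corresponding weights have ratio $1+O(\varepsilon)$, and by \eqref{eq:lip} corresponding numerators differ by less than $\varepsilon$ for large $x$. So the two left sides differ by $O(\varepsilon)$. Since $d$ and $d'$ depend on neither $\varepsilon$ nor $g$,
\[
P_{g+d'-d}(\lambda x)=P_g(x)+o(1)\qquad\text{for all }g\in C.
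\]
Iterate this $k=|C|$ times. Because $k(d'-d)=0$, we get $P_g(\lambda^kx)=P_g(x)+o(1)$. This holds for every $\lambda\ge1$, so we may replace $\lambda$ by $\lambda^{1/k}$.
\end{proof}

By Lemma \ref{lem:scale}, the average in Lemma \ref{lem:turan} is $P_g(x)+o(1)$. If $d$ is frequent, we may take $\Lambda$ as large as we like there, so $P_{g+d}(x)=P_g(x)+o(1)$ for all $g$. The same then holds for every $d$ in the group $C_0$ that the frequent labels generate. Averaging over $d\in C_0$ gives
\begin{equation}\label{eq:coset}
P_g(x)=\frac1{|C_0|}\,\PP_x\bigl(\phi(w)\in g+C_0\bigr)+o(1).
\end{equation}

\subsection{Discarding large rare letters}

\begin{lemma}\label{lem:tail}
Let $B_y=\{r\in B:\nr r>y\}$. Then $\displaystyle\lim_{y\to\infty}\limsup_{x\to\infty}\PP_x(w\cap B_y\ne\emptyset)=0$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1/2$, and suppose $x^\eta\ge2$. By \eqref{eq:words}, a letter $r$ with $\nr r\le x^{1-\eta}$ lies in at most $W(x/\nr r)\ll\eta^{-1}W(x)/\nr r$ words of norm less than $x$.

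If instead such a word contains a letter of norm greater than $x^{1-\eta}$, deleting that letter leaves a word $m$ with $\nr m<x^\eta$. Given $m$, there are $O(x/(\nr m\log x))$ choices for the deleted letter, by \eqref{eq:letters}. Partial summation in \eqref{eq:words} shows that the number of these words is
\[
\ll\frac{x}{\log x}\sum_{\nr m<x^\eta}\frac1{\nr m}\ll\frac{x}{\log x}(\eta\log x)^b\ll\eta^bW(x).
\]
Together these bounds give
\[
\limsup_{x\to\infty}\PP_x(w\cap B_y\ne\emptyset)\ll\eta^{-1}\sum_{r\in B_y}\frac1{\nr r}+\eta^b.
\]
Let $y\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:labels}}

The set $B\setminus B_y$ is finite, so $w\cap(B\setminus B_y)$ tends in distribution to $\xi\cap(B\setminus B_y)$ by Lemma \ref{lem:indep}. As $y\to\infty$, the probability that $\xi$ meets $B_y$ tends to $0$, and Lemma \ref{lem:tail} is the corresponding statement for $w$. Hence $\phi(w\cap B)$ tends in distribution to $\phi(\xi\cap B)$. Since $\phi(w)\equiv\phi(w\cap B)\pmod{C_0}$, equation \eqref{eq:coset} gives $P_g(x)\to\delta(g)$.

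If a word $w_0$ has label $g$, then $\phi(w_0\cap B)\in g+C_0$. So $|C_0|\,\delta(g)\ge\PP(\xi\cap B=w_0\cap B)$, which is positive by \eqref{eq:atom}. This proves the proposition, and with it Theorem \ref{thm:main}.\qed

\section{Examples}

We first check \eqref{eq:constant} in the most familiar case.

\begin{example}
Let $K=\Q$ and $T=C_2$. Impose no local conditions, and order by discriminant. Take $S=\{2,\infty\}$, so that $U=\langle-1,2\rangle\subseteq\Q^\times/\Q^{\times2}$. Each odd prime $p$ carries one letter $r$, and we take $e_r=p$. Words are odd squarefree positive integers, so $a=b=1$ and $\kappa=4/\pi^2$.

The group $C=\R^\times/\R^{\times2}\times\Q_2^\times/\Q_2^{\times2}$ is the direct sum of $\res_S(U)$ and $C_0=\Z_2^\times/\Z_2^{\times2}$, both of order $4$, and there are no rare letters. Thus each $v\in C$ contributes $1/(4h(v))$ to the double sum in \eqref{eq:constant}, and
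\[
c_{\inv}(\Q,\LL)=\frac4{\pi^2}\cdot\frac14\cdot2\left(2+\frac24+\frac48\right)=\frac6{\pi^2}.
\]
This is the classical constant for quadratic fields.
\end{example}

The next example is covered by Theorem \ref{thm:main} but need not satisfy hypothesis (a).

\begin{example}
Let $K=\Q$ and $T=C_4$ with trivial action, ordered by conductor. For each odd prime $p$, choose any homomorphism $\chi_p:G_\Q\to C_4$ of conductor $p$, and put
\[
L_p=H^1_{ur}(\Q_p,C_4)\cup\bigl(\chi_p+H^1_{ur}(\Q_p,C_4)\bigr).
\]
Put $L_2=\{0\}$, and impose no condition at $\infty$. For $p\equiv1\pmod4$, the order of $\chi_p$ may be $2$ or $4$ as we please, so $\LL$ need not be Frobenian. Nevertheless $Q_p(t)=1+t$ for every odd $p$, and $0\in H^1_{\LL}(\Q,C_4)$. Theorem \ref{thm:main} shows that, whatever the choices, the odd squarefree positive integers $D$ with $\sum_{p\mid D}\chi_p(\Fr_2)=0$ have a positive natural density.
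\end{example}

\end{document}
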